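\documentclass{amsart}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scal}[1]{\langle#1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\begin{document}

\title[Concavity of nonlocal isoperimetric profiles]{Concavity of nonlocal isoperimetric profiles in convex bodies and nonnegatively curved spaces}
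\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the isoperimetric profile of a convex body, or of a space with nonnegative Ricci curvature, is still concave when the perimeter is nonlocal. We show that it is strictly concave for the fractional perimeters defined by the heat semigroup, in any $\mathrm{RCD}(0,\infty)$ probability space. For the fractional perimeter obtained by restricting the Euclidean kernel to a convex body we give counterexamples.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper deals with isoperimetric problems for \emph{nonlocal perimeters}, which measure a set by its total interaction with its complement. The basic example is the fractional perimeter $\int_E\int_{\rr^n\setminus E}|x-y|^{-n-s}\,dx\,dy$, with $0<s<1$, whose minimizers were studied by Caffarelli, Roquejoffre and Savin~\cite{crs}. Another one is the amount of heat that leaves a set in a fixed time. Minimizing it amounts to maximizing the \emph{noise stability} of the set.

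The \emph{isoperimetric profile} of a space gives the least perimeter needed to enclose each volume. For the classical perimeter it can seldom be computed, but it is concave under natural hypotheses. For closed manifolds with nonnegative Ricci curvature this goes back to Bavard and Pansu~\cite{bavard-pansu}. Sternberg and Zumbrun~\cite{sz-profile} proved it for convex bodies of $\rr^n$, and Kuwert~\cite{kuwert} showed that even the power $n/(n-1)$ of the profile is concave. Bayle and Rosales~\cite{bayle-rosales} treated convex domains of Riemannian manifolds, and Antonelli, Pasqualetto, Pozzetta and Semola~\cite{apps} treated non-collapsed $\mathrm{RCD}$ spaces. Concavity implies that the Cheeger constant is determined by the sets of half volume. This is a key step in Milman's theorem~\cite{milman} on the equivalence of isoperimetry, spectral gap and concentration.

Much less is known for nonlocal perimeters. The minimizers have been found in some very symmetric spaces: they are balls for the fractional perimeter in $\rr^n$, see Frank and Seiringer~\cite{frank-seiringer}, and half-spaces for the Gaussian noise stability, see Borell~\cite{borell}. For a general convex domain, the closest result we know of is due to Dipierro, Soave and Valdinoci~\cite[Thm.~1.5]{dsv}. It states that bounded stable solutions of semilinear equations for the square root of the Neumann Laplacian are constant. To our knowledge, it has not been decided whether the theorems of Bavard--Pansu, Sternberg--Zumbrun and Kuwert have fractional counterparts.

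The question has two forms, since a convex body $\Om\subset\rr^n$ carries two standard fractional perimeters. The \emph{spectral} one is $\|(-\Delta)^{s/4}\one_E\|_2^2$, where $\Delta$ is the Neumann Laplacian. It is built from the heat semigroup and also makes sense on manifolds, see Caselli, Florit-Simon and Serra~\cite{cfs}. The \emph{regional} one is
\begin{equation}
\label{eq:regional}
\Per_s(E;\Om):=\int_{E\cap\Om}\int_{\Om\setminus E}\frac{dx\,dy}{|x-y|^{n+s}},
\end{equation}
which is the capillarity energy of Maggi and Valdinoci~\cite{maggi-valdinoci} with zero adhesion coefficient. In $\rr^n$ the two notions agree up to a constant. In convex bodies they lead to opposite answers. Our main result, Theorem~\ref{th:main}, contains the following statement:
\begin{quotation}
\emph{In any nonatomic $\mathrm{RCD}(0,\infty)$ probability space, the isoperimetric profile of the spectral fractional perimeter is strictly concave for every $s\in(0,1)$, and the maximal noise stability is a strictly convex function of the volume at every positive time.}
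\end{quotation}
This covers all convex bodies, with no regularity of the boundary, all log-concave probability densities, and all closed manifolds with nonnegative Ricci curvature. Strictness is a nonlocal effect, as the classical profile of a square is constant near half volume.

For the regional perimeter we prove in Theorem~\ref{th:regional} that the analogue of Kuwert's theorem is false for every $n\geq3$ and every $s\in(0,1)$. The profile itself fails to be concave for some convex polytope whenever $(n+2)(1-s)^2>4$. In high dimension, the sets of half volume do not determine the Cheeger constant even up to a dimension-free factor.

The classical proofs deform a minimizer by parallel hypersurfaces and rely on its regularity. No such regularity is available in our setting. We therefore replace sets by densities with values in $[0,1]$ and add a small entropy term, which makes every minimizer $f$ Lipschitz. The variation $f+\tau\,|\nabla f|$ moves all level sets of $f$ with unit normal speed, to first order. This test function was used by Sternberg and Zumbrun~\cite{sz-phase} for the Cahn--Hilliard energy. In our case the entropy cancels from the second variation, and what remains is the deficit in the Bakry--\'Emery gradient estimate. The analyticity of the heat semigroup then shows that this deficit stays away from zero. The counterexamples are long convex tubes whose cross-sections are dilated at different rates in different directions.

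Section~\ref{sec:prelimi} fixes the setting and proves two lemmas on the heat flow. Section~\ref{sec:varform} contains the second variation formula. We prove the concavity theorem in Section~\ref{sec:main} and construct the counterexamples in Section~\ref{sec:regional}.

\section{Preliminaries}
\label{sec:prelimi}

Up to the end of Section~\ref{sec:main}, $(X,d,m)$ is an $\mathrm{RCD}(K,\infty)$ space with $K\geq0$, and $m$ is a probability measure with full support and no atoms. In particular, $(X,d)$ is complete and separable. We write $\scal{\cdot\,,\cdot}$ for the scalar product of $L^2=L^2(m)$, and $\Var f:=\|f-\int_X f\,dm\|_2^2$. We denote by $|\nabla f|$ the minimal weak upper gradient of $f\in W^{1,2}$, and by $\{H_t\}_{t\geq0}$ the heat semigroup.

We only use the three properties below. The first two are due to Ambrosio, Gigli and Savar\'e~\cite{ags}, and the third one to Savar\'e~\cite{savare}.
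\begin{itemize}
\item[(H1)] The energy $\ee(f,f):=\int_X|\nabla f|^2\,dm$ defines a strongly local Dirichlet form on $W^{1,2}$, with carr\'e du champ $|\nabla f|^2$ and semigroup $H_t$. So, the usual chain rule holds, and $H_t$ is a self-adjoint Markov operator preserving constants and integrals. Bounded Lipschitz functions belong to $W^{1,2}$ and satisfy $|\nabla f|\leq\Lip f$. If $|\nabla f|=0$ then $f$ is constant.
\item[(H2)] If $f\in L^\infty$ and $t>0$, then $H_tf$ has a Lipschitz representative, with $\Lip H_tf\leq(2t)^{-1/2}\,\|f\|_\infty$.
\item[(H3)] If $f\in W^{1,2}$ and $t>0$, then $|\nabla H_tf|\leq e^{-Kt}\,H_t|\nabla f|$ almost everywhere.
\end{itemize}
For a convex body with its normalized Lebesgue measure, $H_t$ is the Neumann heat semigroup and we can take $K=0$.

We say that a nonzero positive Borel measure $\nu$ on $(0,\infty)$ is \emph{admissible} if $\int\min\{\sqrt t,1\}\,d\nu(t)<\infty$. The associated \emph{perimeter} of a Borel set $E\subseteq X$ and the \emph{isoperimetric profile} are
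\[
P_\nu(E):=\int_0^\infty\!\!\int_{X\setminus E}H_t\one_E\,dm\,d\nu(t),\qquad I_\nu(v):=\inf\{P_\nu(E)\,;\,m(E)=v\},\quad v\in[0,1].
\]
Clearly $I_\nu\geq0$, $I_\nu(0)=0$ and $I_\nu(1-v)=I_\nu(v)$.

\begin{examples}
\label{ex:measures}
(i). If $d\nu=\frac{s}{2\,\Gamma(1-s/2)}\,t^{-1-s/2}\,dt$ with $0<s<1$, the spectral theorem gives $P_\nu(E)=\|(-\Delta)^{s/4}\one_E\|_2^2$. This is the spectral fractional perimeter.

(ii). If $\nu$ is the Dirac mass at $t$, then $v-I_\nu(v)$ is the supremum of the noise stability $\scal{\one_E,H_t\one_E}$ among sets of measure $v$.
\end{examples}

We will work with the sets of \emph{densities}
\[
\dd:=\{f\in L^2\,;\,0\leq f\leq1\},\qquad\dd_v:=\Big\{f\in\dd\,;\,\int_Xf\,dm=v\Big\}.
\]
They are compact and metrizable in the weak topology of $L^2$. As $m$ has no atoms, Lyapunov's convexity theorem shows that the indicator functions of sets of measure $v$ are weakly dense in $\dd_v$.

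The next lemma is standard. Its second part follows an argument of Ledoux~\cite{ledoux}.

\begin{lemma}
\label{lem:basic}
Let $t>0$.
\begin{itemize}
\item[(i)] If $f_j\to f$ weakly in $\dd$, then $H_tf_j\to H_tf$ strongly in $W^{1,2}$.
\item[(ii)] If $f\in W^{1,2}$, then $\|f-H_tf\|_1\leq\sqrt{2t}\int_X|\nabla f|\,dm$.
\item[(iii)] There is a set $E$ with $0<m(E)<1$ such that $P_\nu(E)<\infty$ for every admissible $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
By (H2) the functions $H_{t/2}f_j$ are uniformly bounded and uniformly Lipschitz. Since $X$ is separable, every subsequence has a further subsequence that converges pointwise, and hence in $L^2$. The limit must be the weak limit $H_{t/2}f$. As $H_{t/2}:L^2\to W^{1,2}$ is bounded, we get (i).

For any function $h$ with $|h|\leq1$, property (H2) yields
\[
\scal{f-H_tf,h}=\int_0^t\ee(f,H_\sigma h)\,d\sigma\leq\int_X|\nabla f|\,dm\int_0^t\frac{d\sigma}{\sqrt{2\sigma}},
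\]
which proves (ii).

Take a set $A$ with $0<m(A)<1$ and put $g:=H_1\one_A$. This function is Lipschitz, and it is not constant because $H_1$ is injective. Thus, we can find a point $r$ where the monotone function $\lambda(r):=m(\{g>r\})$ is differentiable and $0<\lambda(r)<1$. Let $E:=\{g>r\}$. When $h\downarrow0$, the functions $g_h:=\min\{1,(g-r)_+/h\}$ tend to $\one_E$ in $L^1$, and
\[
\int_X|\nabla g_h|\,dm\leq\Lip g\ \frac{\lambda(r)-\lambda(r+h)}{h}
\]
stays bounded. By (ii) we obtain $2\int_{X\setminus E}H_t\one_E\,dm=\|\one_E-H_t\one_E\|_1\leq C\min\{\sqrt t,1\}$, with $C$ independent of $t$. This gives (iii).
\end{proof}

For $f\in W^{1,2}$ we set
\[
a_f(t):=\int_X|\nabla H_tf|\,dm,\qquad t\geq0.
\]
By (H3) and the semigroup law, $a_f$ is nonincreasing. Strict concavity will come from the fact that it loses a definite proportion of its value in any fixed time, even if $K=0$.

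\begin{lemma}
\label{lem:decay}
Given $t_0>0$ and $\eta>0$, there is $\theta>0$ such that
\[
a_f(t)\leq(1-\theta)\,a_f(0)
\]
for all $t\geq t_0$ and all $f\in\dd\cap W^{1,2}$ with $\Var f\geq\eta$.
\end{lemma}

\begin{proof}
It suffices to consider $t=t_0$. If the claim fails, there are $f_j\in\dd\cap W^{1,2}$, $j\geq2$, with $\Var f_j\geq\eta$ and $a_{f_j}(t_0)>(1-1/j)\,a_{f_j}(0)$. By (H2) we have $a_{f_j}(t_0)\leq(2t_0)^{-1/2}$. Hence
\begin{equation}
\label{eq:nodecay}
a_{f_j}(0)\leq C,\qquad a_{f_j}(0)-a_{f_j}(t_0)\to0.
\end{equation}
We may assume that $f_j\to f$ weakly. For any $\sigma>0$, Lemma~\ref{lem:basic} (i) and (ii) give
\[
\limsup_{j\to\infty}\|f_j-f\|_1\leq C\sqrt{2\sigma}+\|H_\sigma f-f\|_1.
\]
Letting $\sigma\to0$ we see that $f_j\to f$ in $L^1$, and so $\Var f\geq\eta$. By injectivity of the semigroup, the function $g:=H_{t_0/2}f$ is not constant.

Let $0\leq\sigma\leq t_0/2$. By Lemma~\ref{lem:basic} (i) we have $a_g(\sigma)=\lim_ja_{f_j}(t_0/2+\sigma)$. This limit does not depend on $\sigma$, because of \eqref{eq:nodecay} and monotonicity. So, both sides of the inequality $|\nabla H_\sigma g|\leq H_\sigma|\nabla g|$ have the same integral, and they must coincide. In particular,
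\begin{equation}
\label{eq:analytic}
\ee(H_\sigma g,H_\sigma g)=\big\|H_\sigma|\nabla g|\big\|_2^2.
\end{equation}
By the spectral theorem, both sides of \eqref{eq:analytic} are real analytic functions of $\sigma\in(0,\infty)$. Therefore, the identity holds for all $\sigma>0$. The left side tends to $0$ as $\sigma\to\infty$, while the right side is at least $\big(\int_X|\nabla g|\,dm\big)^2$. We conclude that $|\nabla g|=0$, which contradicts (H1).
\end{proof}

\section{A second variation formula for a regularized perimeter}
\label{sec:varform}

In this section we assume that $\nu$ has finite mass $M>0$ and is concentrated on $[\eps,\infty)$ for some $\eps>0$. We define
\[
T:=\int H_t\,d\nu(t),\qquad F_\nu(f):=M\int_Xf\,dm-\scal{f,Tf},\quad f\in\dd.
\]
The operator $T$ is self-adjoint, with $0\leq T\leq M$ and $T1=M$. It is the product of $H_\eps$ and the commuting operator $\int H_{t-\eps}\,d\nu(t)$, which is bounded on $L^2$ and on $L^\infty$. So, $Tf$ is bounded and Lipschitz for any $f\in\dd$, and $F_\nu$ is weakly continuous on $\dd$ by Lemma~\ref{lem:basic} (i). Since $F_\nu(\one_E)=P_\nu(E)$, the density of indicator functions implies
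\begin{equation}
\label{eq:relax}
I_\nu(v)=\min_{\dd_v}F_\nu.
\end{equation}

Let $W(r):=r\log r+(1-r)\log(1-r)$. This is a continuous and strictly convex function on $[0,1]$, with $-1\leq W\leq0$, and $W'$ is a diffeomorphism from $(0,1)$ onto $\rr$. For $\delta>0$, the \emph{regularized perimeter} and its profile are
\[
F_{\nu,\delta}(f):=F_\nu(f)+\delta\int_XW(f)\,dm,\qquad I_{\nu,\delta}(v):=\min_{\dd_v}F_{\nu,\delta}.
\]
The functional $F_{\nu,\delta}$ is weakly lower semicontinuous on the compact set $\dd$. Hence, the minimum is attained and $I_{\nu,\delta}$ is lower semicontinuous. From \eqref{eq:relax} we also have
\begin{equation}
\label{eq:close}
|I_{\nu,\delta}-I_\nu|\leq\delta.
\end{equation}

\begin{lemma}
\label{lem:euler}
Let $0<v<1$, and let $f$ be a minimizer of $F_{\nu,\delta}$ in $\dd_v$. Then $f$ is Lipschitz, its values lie in a compact subset of $(0,1)$, and there is $c\in\rr$ such that
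\begin{equation}
\label{eq:euler}
\delta\,W'(f)=2\,Tf+c.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda(g):=\int_X\big(\delta\,W(g)-2g\,Tf\big)\,dm$. For any $g\in\dd_v$,
\[
0\leq F_{\nu,\delta}(g)-F_{\nu,\delta}(f)=\Lambda(g)-\Lambda(f)-\scal{g-f,T(g-f)}\leq\Lambda(g)-\Lambda(f).
\]
So, $f$ is the unique minimizer in $\dd_v$ of the strictly convex functional $\Lambda$. As $Tf$ is bounded, the intermediate value theorem provides $c\in\rr$ for which $g_c:=(W')^{-1}\big((2Tf+c)/\delta\big)$ has integral $v$. At each point, $g_c$ minimizes $r\mapsto\delta\,W(r)-(2Tf+c)\,r$ over $[0,1]$. Thus $g_c$ minimizes $\Lambda$ in $\dd_v$, and $f=g_c$. The other assertions follow because $Tf$ is bounded and Lipschitz.
\end{proof}

We can now differentiate along the variation described in the Introduction.

\begin{proposition}
\label{prop:second}
Let $f$ be as in Lemma~\ref{lem:euler}. For $|\tau|$ small, $f_\tau:=f+\tau\,|\nabla f|$ is a density with integral $v+\tau\,a_f(0)$. The function $\phi(\tau):=F_{\nu,\delta}(f_\tau)$ is smooth near $0$, and
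\begin{equation}
\label{eq:second}
\phi''(0)=-2\int\!\!\int_X\Big(\big(H_{t/2}|\nabla f|\big)^2-|\nabla H_{t/2}f|^2\Big)\,dm\,d\nu(t).
\end{equation}
As a consequence,
\begin{align}
\label{eq:bound1}
\phi''(0)&\leq-2\int\big(a_f(0)-a_f(t/2)\big)^2\,d\nu(t),
\\
\label{eq:bound2}
\phi''(0)&\leq-2\,a_f(0)^2\int(1-e^{-Kt})\,d\nu(t).
\end{align}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:euler}, the function $\psi:=|\nabla f|$ is bounded and $f$ stays away from $0$ and $1$. This gives the first assertions, and allows us to differentiate under the integral sign:
\[
\phi''(0)=-2\,\scal{\psi,T\psi}+\delta\int_XW''(f)\,|\nabla f|^2\,dm.
\]
We have $\scal{\psi,T\psi}=\int\|H_{t/2}\psi\|_2^2\,d\nu(t)$. By the chain rule, equation \eqref{eq:euler} and the spectral theorem,
\[
\delta\int_XW''(f)\,|\nabla f|^2\,dm=\ee\big(\delta\,W'(f),f\big)=2\,\ee(Tf,f)=2\int\ee(H_{t/2}f,H_{t/2}f)\,d\nu(t).
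\]
This proves \eqref{eq:second}.

Write $A:=H_{t/2}\psi$ and $B:=|\nabla H_{t/2}f|$. The integrals of these functions are $a_f(0)$ and $a_f(t/2)$, and (H3) says that $0\leq B\leq e^{-Kt/2}A$. Therefore $A^2-B^2\geq(A-B)^2$ and $A^2-B^2\geq(1-e^{-Kt})\,A^2$. Integrating over $X$ and applying Jensen's inequality, we get \eqref{eq:bound1} and \eqref{eq:bound2}.
\end{proof}

\section{Concavity of the profile}
\label{sec:main}

Formula \eqref{eq:second} does not involve $\delta$. We use it to obtain a concavity estimate that survives when we remove the entropy and the restrictions on $\nu$.

\begin{theorem}
\label{th:main}
Let $(X,d,m)$ be an $\mathrm{RCD}(K,\infty)$ space with $K\geq0$, where $m$ is a probability measure without atoms. For any admissible measure $\nu$, the profile $I_\nu$ is finite and strictly concave on $[0,1]$. More precisely:
\begin{itemize}
\item[(i)] for any $r\in(0,1/2)$ there is $\kappa>0$ such that $I_\nu(v)+\kappa\,v^2$ is concave on $[r,1-r]$;
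\item[(ii)] the function $I_\nu(v)+v^2\int(1-e^{-Kt})\,d\nu(t)$ is concave on $[0,1]$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\nu_\eps$ be the restriction of $\nu$ to $[\eps,\infty)$. We denote its mass by $M_\eps$, and the corresponding operator of Section~\ref{sec:varform} by $T_\eps$. We fix $r\in(0,1/2)$ and $\eps_0>0$ with $M_{\eps_0}>0$, and we always take $0<\eps\leq\eps_0$.

First we bound from below the variance of the minimizers. Choose a nonzero function $\varphi$ with mean zero and $|\varphi|\leq r$. The function $t\mapsto\scal{\varphi,H_t\varphi}$ is positive and nonincreasing. So, its average with respect to $\nu_\eps$ can only increase when $\eps$ decreases, and
\[
\frac{\scal{\varphi,T_\eps\varphi}}{M_\eps}\geq\frac{\scal{\varphi,T_{\eps_0}\varphi}}{M_{\eps_0}}=:2\eta>0.
\]
Take $0<\delta\leq\eta M_\eps$ and $v\in[r,1-r]$, and let $f$ minimize $F_{\nu_\eps,\delta}$ in $\dd_v$. On $\dd_v$ we have
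\[
F_{\nu_\eps}(g)=M_\eps\,v(1-v)-\scal{g-v,T_\eps(g-v)}.
\]
Comparing $f$ with the competitor $v+\varphi$, we find
\[
M_\eps\Var f\geq\scal{f-v,T_\eps(f-v)}\geq\scal{\varphi,T_\eps\varphi}-\delta\geq\eta M_\eps.
\]
Hence $\Var f\geq\eta$. In particular $a_f(0)>0$.

Let $\theta$ be given by Lemma~\ref{lem:decay} for this $\eta$ and $t_0:=\eps_0/2$. The number $\kappa:=\theta^2M_{\eps_0}$ does not depend on $\eps$, $\delta$ or $v$. With the notation of Proposition~\ref{prop:second}, the smooth function
\[
\Phi(w):=\phi\Big(\frac{w-v}{a_f(0)}\Big)
\]
satisfies $\Phi\geq I_{\nu_\eps,\delta}$ near $v$, with equality at $v$. From \eqref{eq:bound1} and Lemma~\ref{lem:decay} we get $\Phi''(v)\leq-2\kappa$.

It follows that, for any $\kappa'<\kappa$ and any affine function $\ell$, the function $I_{\nu_\eps,\delta}(w)+\kappa'w^2-\ell(w)$ has no local minimum in $(r,1-r)$. Being lower semicontinuous, it attains its minimum over each closed subinterval of $[r,1-r]$, and it must do so at an endpoint. Since $\ell$ is arbitrary, $I_{\nu_\eps,\delta}(w)+\kappa'w^2$ is concave on $[r,1-r]$. We let $\kappa'\to\kappa$ and $\delta\to0$, and use \eqref{eq:close}. This proves (i) for $\nu_\eps$, with a constant independent of $\eps$.

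The same argument, with \eqref{eq:bound2} in place of \eqref{eq:bound1}, proves (ii) for $\nu_\eps$ on every interval $[r,1-r]$. Concavity extends to $[0,1]$ because $I_{\nu_\eps}$ is nonnegative and vanishes at the endpoints. In particular, $I_{\nu_\eps}$ is concave. If $E$ is the set of Lemma~\ref{lem:basic} (iii) and $v_0:=m(E)$, we infer that
\[
I_{\nu_\eps}(v)\leq\frac{I_{\nu_\eps}(v_0)}{\min\{v_0,1-v_0\}}\leq\frac{P_\nu(E)}{\min\{v_0,1-v_0\}},\qquad v\in[0,1].
\]
So, as $\eps\downarrow0$, the numbers $I_{\nu_\eps}(v)$ increase to a finite limit $I_*(v)\leq I_\nu(v)$.

It remains to check that $I_*=I_\nu$. If $\nu$ is finite this is clear, since $P_\nu\leq P_{\nu_\eps}+\nu((0,\eps))$. Suppose that $M_\eps\to\infty$. Take sets $E_j$ of measure $v$ with $P_{\nu_{1/j}}(E_j)\leq I_*(v)+1/j$. Along a subsequence, $\one_{E_j}$ converges weakly to some $f\in\dd_v$. For each fixed $\eps$, the bound $T_\eps\leq M_\eps$ and the weak continuity of $F_{\nu_\eps}$ give
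\[
M_\eps\int_Xf(1-f)\,dm\leq F_{\nu_\eps}(f)=\lim_{j\to\infty}P_{\nu_\eps}(E_j)\leq I_*(v).
\]
Letting $\eps\to0$ we see that $f$ is the indicator function of a set $E_*$ of measure $v$. By monotone convergence $P_\nu(E_*)\leq I_*(v)$, and so $I_*(v)=I_\nu(v)$.

Statements (i) and (ii) now pass to the limit. Together they imply that $I_\nu$ is concave and is not affine on any interval, so it is strictly concave.
\end{proof}

The result announced in the Introduction is obtained by taking the measures in Examples~\ref{ex:measures}. As in the local case, it follows that the Cheeger constant is determined at half volume.

\begin{corollary}
\label{cor:cheeger}
Under the hypotheses of Theorem~\ref{th:main}, the profile $I_\nu$ is strictly increasing on $[0,1/2]$, and $I_\nu(v)/v$ is strictly decreasing on $(0,1]$. Every Borel set $E$ satisfies
\[
P_\nu(E)\geq2\,I_\nu(1/2)\,\min\{m(E),1-m(E)\},
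\]
and the inequality is strict unless $m(E)\in\{0,1/2,1\}$.
\end{corollary}

\begin{proof}
The function $I_\nu$ is strictly concave, symmetric about $1/2$, and vanishes at $0$.
\end{proof}

\begin{remark}[Sets with symmetries]
Suppose that a compact group acts on $X$ by measure-preserving isometries, and that $m$ has no atoms on the $\sigma$-algebra of invariant sets. If $f$ is invariant then so are $H_tf$ and $|\nabla f|$. Hence, the whole proof can be carried out with invariant densities, and Theorem~\ref{th:main} holds for the profile of invariant sets. For instance, the maximal Gaussian noise stability of centrally symmetric subsets of $\rr^n$ is a strictly convex function of their measure.
\end{remark}

\section{The regional fractional perimeter in convex bodies}
\label{sec:regional}

Fix $n\geq3$ and $s\in(0,1)$. For a bounded open convex set $\Om\subset\rr^n$, the profile of the perimeter \eqref{eq:regional} is
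\[
R_\Om(v):=\inf\{\Per_s(E;\Om)\,;\,E\subseteq\Om,\ |E|=v\,|\Om|\},\qquad v\in[0,1].
\]
We compute its limit for long tubes. Related limits of quadratic Gagliardo seminorms on thin films have been studied by Braides and Solci~\cite{braides-solci}, and by Braides, Pinamonti and Solci~\cite{bps}. The argument we need is elementary and does not use their results.

Let $\ell_1,\ldots,\ell_{n-1}$ be positive, nondecreasing, affine functions on $[0,1]$. They define a nested family of boxes $Q_t:=\prod_i(0,\ell_i(t))$ and, for $L>0$, the convex polytope
\[
\Om_L:=\{(x,y)\in(0,L)\times\rr^{n-1}\,;\,y\in Q_{x/L}\}.
\]
The set $\Om_L\cap\{x<tL\}$ has volume fraction $V(t):=\int_0^t|Q_\tau|\,d\tau\big/\int_0^1|Q_\tau|\,d\tau$. We write $J(h,z):=(h^2+|z|^2)^{-(n+s)/2}$. For a box $Q\subset\rr^{n-1}$, the perimeter of $\{x<0\}$ in the cylinder $\rr\times Q$ is
\begin{equation}
\label{eq:cut}
\gamma(Q):=\int_Q\int_Q\int_0^\infty h\,J(h,y-y')\,dh\,dy\,dy'=\frac{1}{n+s-2}\int_Q\int_Q\frac{dy\,dy'}{|y-y'|^{n+s-2}}.
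\end{equation}
This is finite because $n+s-2<n-1$.

\begin{proposition}
\label{prop:tube}
If $0<V(t)\leq1/2$, then $R_{\Om_L}(V(t))\to\gamma(Q_t)$ as $L\to\infty$.
\end{proposition}

\begin{proof}
The perimeter of $\{x<tL\}$ in $\Om_L$ tends to $\gamma(Q_t)$. To see this, translate by $tL$ and apply dominated convergence, using that $\gamma(Q_1)<\infty$. So, only the lower bound needs a proof.

Let $E_L\subset\Om_L$ be sets of volume fraction $V(t)$ with $\Per_s(E_L;\Om_L)$ bounded. Fix $\rho>0$ and $t'\in(0,t)$. Below, $c$ and $C$ denote positive constants independent of $L$. Consider the blocks
\[
B_j:=\Om_L\cap\{L-j\rho<x<L-(j-1)\rho\},\qquad1\leq j\leq(1-t')L/\rho,
\]
and put $e_j:=|B_j\cap E_L|$ and $e_j':=|B_j\setminus E_L|$. The blocks have bounded diameter and $c\leq|B_j|\leq C$. The interactions inside each block give $\sum_je_j\,e_j'\leq C\Per_s(E_L;\Om_L)$, and therefore
\begin{equation}
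\label{eq:blocks}
\sum_j\min\{e_j,e_j'\}\leq C.
\end{equation}
The part of $\Om_L$ not covered by the blocks has volume fraction $V(t')+O(1/L)$, while $E_L$ and its complement both have volume fraction at least $V(t)$. Thus $\sum_je_j\geq cL$ and $\sum_je'_j\geq cL$ for large $L$. By \eqref{eq:blocks}, the blocks with $e_j<e_j'$ contribute a bounded amount to the first sum. Hence, at least $cL$ blocks satisfy $e_j'\leq e_j$. Using \eqref{eq:blocks} again, one of them has $e_j'\leq C/L$. In the same way, another block has $e_j\leq C/L$. Let $(x_1,x_1+\rho)$ and $(x_2,x_2+\rho)$, with $x_1<x_2$, be the ranges of $x$ in these two blocks.

Put $Q:=Q_{t'}$ and $u:=\one_{E_L}$. Since the boxes are nested, $(x_1,x_2+\rho)\times Q\subset\Om_L$. For $0<h<\rho$ we define
\[
k_h(y):=\int_QJ(h,y-y')\,dy',\qquad U_h(x):=\int_Qu(x,y)\,k_h(y)\,dy.
\]
The kernel $J(h,y-y')$ is symmetric in $y$ and $y'$, and so
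\begin{align*}
\Per_s(E_L;\Om_L)&\geq\int_0^\rho\!\int_{x_1}^{x_2}\!\int_Q\int_Q|u(x,y)-u(x+h,y')|\,J(h,y-y')\,dy\,dy'\,dx\,dh
\\
&\geq\int_0^\rho\Big|\int_{x_1}^{x_2}\big(U_h(x)-U_h(x+h)\big)\,dx\Big|\,dh
\\
&=\int_0^\rho\Big|\int_{x_1}^{x_1+h}U_h\,dx-\int_{x_2}^{x_2+h}U_h\,dx\Big|\,dh.
\end{align*}
For fixed $h$ the function $k_h$ is bounded. By the choice of the two blocks, the last absolute value tends to $h\int_Qk_h\,dy$ as $L\to\infty$. Fatou's lemma gives
\[
\liminf_{L\to\infty}\Per_s(E_L;\Om_L)\geq\int_{Q_{t'}}\int_{Q_{t'}}\int_0^\rho h\,J(h,y-y')\,dh\,dy\,dy'.
\]
The right side increases to $\gamma(Q_t)$ when $\rho\to\infty$ and $t'\uparrow t$.
\end{proof}

For a flat box, the number $\gamma(Q)$ depends on the short side with a larger exponent than the volume does. This is what destroys concavity.

\begin{lemma}
\label{lem:flat}
Let $k:=n-2$. There is $c_{n,s}>0$ such that, for all $a,b>0$,
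\[
\lim_{\delta\to0}\delta^{s-2}\,\gamma\big((0,a)^k\times(0,\delta b)\big)=c_{n,s}\,a^k\,b^{2-s}.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:cut} we substitute $y=(\xi,\delta w)$ and $y'=(\xi+\delta|w-w'|\,\zeta,\delta w')$. The expression under the limit becomes
\[
\frac{1}{k+s}\int_0^b\!\int_0^b|w-w'|^{-s}\int_{(0,a)^k}\int_{\rr^k}\frac{\one_{(0,a)^k}(\xi+\delta|w-w'|\,\zeta)}{(1+|\zeta|^2)^{(k+s)/2}}\,d\zeta\,d\xi\,dw\,dw'.
\]
The claim follows by dominated convergence.
\end{proof}

By scaling, the least regional perimeter in a convex cone is proportional to the power $(n-s)/n$ of the volume. So, the fractional form of Kuwert's theorem would assert that $R_\Om^{n/(n-s)}$ is concave. The next result disproves this, and also the regional versions of Theorem~\ref{th:main} and Corollary~\ref{cor:cheeger}.

\begin{theorem}
\label{th:regional}
Let $n\geq3$ and $s\in(0,1)$.
\begin{itemize}
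\item[(i)] There is a convex polytope $\Om\subset\rr^n$ for which $R_\Om^{n/(n-s)}$ is not concave.
\item[(ii)] If $(n+2)(1-s)^2>4$, there is a convex polytope $\Om\subset\rr^n$ for which $R_\Om$ is not concave.
\item[(iii)] If $n\geq4$, there are a convex polytope $\Om\subset\rr^n$ and $v\in(0,1/2)$ such that
\[
\frac{R_\Om(v)}{v}<\frac{44}{(n-2)^{1-s}}\ \frac{R_\Om(1/2)}{1/2}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $k:=n-2$, and let $a$ and $b$ be positive, nondecreasing, affine functions on $[0,1]$. We use the boxes $Q_t:=(0,a(t))^k\times(0,\delta\,b(t))$. Then $V(t)=S(t)/S(1)$, where $S(t):=\int_0^ta^kb\,d\tau$, and this does not depend on $\delta$. Define a function $G$ on $(0,1/2]$ by
\[
G(V(t)):=p(t),\qquad p:=a^k\,b^{2-s}.
\]
Proposition~\ref{prop:tube} and Lemma~\ref{lem:flat} show that
\[
\lim_{\delta\to0}\,\lim_{L\to\infty}\,\delta^{s-2}\,R_{\Om_L}(v)=c_{n,s}\,G(v),\qquad0<v\leq1/2.
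\]
Each of the three conclusions is a strict homogeneous inequality between at most three values of the profile. Hence, it suffices to prove them for $G$, and then to choose $\delta$ small and $L$ large.

For (i) and (ii) we take $a(t):=1+\alpha t$ and $b(t):=1+\beta t$, with $\alpha,\beta>0$. Given $q\geq1$, we have
\[
(G^q)'(V(t))=q\,S(1)\,\frac{p^q\,u}{a^k\,b}(t),\qquad u:=\frac{p'}{p}=\frac{k\alpha}{a}+\frac{(2-s)\beta}{b}.
\]
The derivative of $p^qu/(a^kb)$ at $t=0$ equals
\[
\Theta_q(\alpha,\beta):=(q-1)\,u_0^2+(1-s)\,\beta\,u_0-k\alpha^2-(2-s)\,\beta^2,\qquad u_0:=k\alpha+(2-s)\beta.
\]
If this number is positive, then $G^q$ is strictly convex on some interval $(0,v_0)$.

For $q=n/(n-s)$ and $\alpha=\beta=1$ we have $u_0=n-s$ and $(q-1)\,u_0=s$. It follows that
\[
\Theta_q(1,1)=0,\qquad\frac{\partial\Theta_q}{\partial\beta}(1,1)=(1-s)(n-2)>0.
\]
Thus $\Theta_q(1,\beta)>0$ for $\beta$ slightly larger than $1$, which proves (i). Statement (ii) follows from
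\[
\Theta_1(1-s,2)=k\,(1-s)^2-4s\,(2-s)=(n+2)(1-s)^2-4.
\]

For (iii) we take $a(t):=1+t$ and $b(t):=t+1/k$. Let $t_1:=1/k$, and define $t_2$ by $V(t_2)=1/2$. As $a^kb$ is strictly increasing and $k\geq2$, we have $t_1\leq1/2<t_2$. On the one hand, $S(t_1)\geq k^{-2}$ and $p(t_1)\leq e\,(2/k)^{2-s}$. On the other hand, $S(t_2)\leq b(t_2)\,(1+t_2)^{k+1}/(k+1)$. Therefore
\[
\frac{p(t_1)}{S(t_1)}\leq4e\,k^s,\qquad\frac{p(t_2)}{S(t_2)}\geq\frac{(k+1)\,b(t_2)^{1-s}}{1+t_2}\geq\frac k4.
\]
With $v:=V(t_1)$ we obtain $G(v)/v\leq16e\,k^{s-1}\,G(1/2)/(1/2)$. Since $16e<44$, the proof is complete.
\end{proof}

\begin{remark}[Remaining cases]
We have not decided whether $R_\Om$ is always concave when $(n+2)(1-s)^2\leq4$, a range that includes all planar convex bodies. For the spectral fractional perimeter, Theorem~\ref{th:main} is dimension-free. We do not know whether the power $n/(n-s)$ of that profile is concave in convex bodies of $\rr^n$, or in $n$-manifolds with nonnegative Ricci curvature.
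\end{remark}

\end{document}
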